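\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tria}{Tria}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Proj}{Proj}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{exs}{Examples}

\begin{document}

\title[Derived simpleness over commutative rings]{Blocks of group algebras are derived simple over every commutative ring}
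\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$ and an arbitrary commutative ring $R$, every
recollement of the derived category of $RG$ by derived categories of
rings comes from a central idempotent. In particular, integral group
rings and $p$-adic blocks are derived simple. The same holds for twisted
group algebras and for orientable virtually abelian groups. Over a
noetherian ring, the bounded derived category of a block has no
nontrivial semi-orthogonal decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $R$ a commutative ring. A \emph{block} of
$RG$ is an indecomposable ring direct factor. When $R$ is a field, Liu
and Yang \cite{LY} proved that all blocks are derived simple. We show
that no assumption on $R$ is needed. Call a recollement or a
semi-orthogonal decomposition \emph{split} if it is induced by a central
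idempotent.

\medskip
\noindent{\bf Main Theorem.} \emph{Let $R$ be any commutative ring, $G$ a
finite group and $A=RG$.}
\begin{itemize}
\item[(a)] \emph{Every recollement of $\D(\mathrm{Mod}\text{-}A)$ by
derived categories of rings is split. Hence all blocks of $A$ are derived
simple.}
\item[(b)] \emph{If $R$ is noetherian, every semi-orthogonal decomposition
of $\Db(\mathrm{mod}\text{-}A)$ is split. Hence the bounded derived
category of a block admits no nontrivial recollement by any triangulated
categories.}
\end{itemize}
\emph{Both statements also hold for twisted group algebras $A=R^\alpha G$
of finite groups, and for $A=RG$ with $G$ an orientable virtually abelian
group.}
\medskip

Here a group is \emph{orientable virtually abelian} if it has a normal
subgroup $\Pi\cong\Z^n$ of finite index on which all its elements act with
determinant $1$. Finite groups are the case $n=0$.

The theorem applies to the blocks of $\mathcal{O}G$ for a $p$-adic ring
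$\mathcal{O}$, and to rings such as $(\Z/p^m)G$. As $\Z G$ has no
idempotents other than $0$ and $1$ (see \cite[Chapter 2]{Pas}), the ring
$\Z G$ itself is derived simple. The theorem fails for noncommutative
coefficient rings, even local ones, and for the infinite dihedral group,
which is not orientable. Examples are given at the end of the paper.

Recollements \cite{BBD} cut a derived category into two smaller ones.
Iterating them leads to stratifications, and to the question whether the
simple pieces are unique. Two extreme cases of the Main Theorem were
known. One is the case of a finite group over a field \cite{LY}. The other
is the case of the trivial group, where (a) is due to Angeleri H\"ugel,
Koenig, Liu and Yang \cite[Section 5.6]{AKLY} and (b) to Elagin and Lunts
\cite[Corollary 2.4]{EL}. The derived Jordan--H\"older theorem of
\cite{LY} extends as follows.

\medskip
\noindent{\bf Corollary.} \emph{Let $A$ be as in the Main Theorem. Then
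$\D(\mathrm{Mod}\text{-}A)$ has a finite stratification if and only if $R$
has only finitely many idempotents. In this case all stratifications are
finite, and the simple factors of each are the derived categories of the
blocks of $A$.}
\medskip

It is natural to reduce to the residue fields of $R$. Fibrewise criteria
of this kind exist in geometry for perfect complexes and admissible
subcategories, see \cite[Section 4]{JL}. The difficulty here is that the
argument of \cite{LY} needs a certain complex to be bounded, and derived
reduction to a residue field of a singular ring does not preserve
boundedness in general. In the bounded case we get around this by
restricting scalars to a regular ring mapping onto a completion of $R$.
In the unbounded case we lift the generator of the recollement to a
complete intersection, where boundedness can be recovered.

Both arguments work for a larger class of algebras, described by the
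condition (H) in Section 3. It includes the group algebras of unimodular
finite group schemes defined over a regular ring. Some condition beyond
being symmetric is necessary, even over a field. Indeed, Tachikawa's
second conjecture fails for symmetric algebras \cite{OAI}, so by
\cite[Corollary 1.4]{CFX} there is an indecomposable symmetric algebra
which is not derived simple.

\section{Recollements and derived simpleness}

Modules are right modules. We write $\D(A)=\D(\mathrm{Mod}\text{-}A)$ and,
for a noetherian ring $A$, $\Db(A)=\Db(\mathrm{mod}\text{-}A)$. The
notation $M\perp N$ means $\RHom_A(M,N)=0$, and
$M^\perp=\{N\mid M\perp N\}$. By $\Tria(X)$ we denote the smallest
triangulated subcategory of $\D(A)$ which contains $X$ and is closed under
direct sums. A complex is \emph{bounded} if its cohomology is. It is
\emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely
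generated projective modules.

A \emph{semi-orthogonal decomposition} of a triangulated category
$\mathcal C$ is a pair $(\U,\V)$ of strictly full triangulated
subcategories such that $\Hom(\U,\V)=0$ and every object is the middle
term of a triangle $U\to M\to V\to U[1]$ with $U\in\U$ and $V\in\V$. Each
of $\U$, $\V$ is then the orthogonal of the other, on the appropriate
side. A \emph{recollement} \cite{BBD} consists of triangle functors
\[
\mathcal C'\xrightarrow{\ i_*\ }\mathcal C\xrightarrow{\ j^*\ }\mathcal C''
\]
belonging to adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$, such
that $i_*,j_!,j_*$ are fully faithful and $\Img i_*$ is the kernel of
$j^*$. It gives the semi-orthogonal decomposition $(\Img j_!,\Img i_*)$.

A decomposition of $\D(A)$ is \emph{split} if it equals
$(\D(eA),\D((1-e)A))$ for a central idempotent $e$, and similarly for
$\Db(A)$. A recollement is \emph{split} if $(\Img j_!,\Img i_*)$ is. A
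nonzero ring $A$ is \emph{derived simple} if there is no recollement
\[
\D(B)\longrightarrow \D(A)\longrightarrow \D(C) \tag{R}
\]
with nonzero rings $B$ and $C$.

\begin{lemma}\label{l:idempotent}
Let $\Gamma\to A\to L\to\Gamma[1]$ be a triangle in $\D(A)$ with
$\Gamma\perp L$ and $L\perp\Gamma$. Then $\Gamma\cong eA$ and
$L\cong(1-e)A$ for a central idempotent $e$.
\end{lemma}

\begin{proof}
The third map vanishes, so $A\cong\Gamma\oplus L$. Let $e\in\End_A(A)=A$
be the projection onto $\Gamma$. Orthogonality gives
$(1-e)Ae=0=eA(1-e)$.
\end{proof}

Let $R$ be a commutative ring. An $R$-algebra $A$ is \emph{finite
projective} if it is finitely generated and projective as an $R$-module.
For a commutative $R$-algebra $R'$ put $A_{R'}=A\otimes_RR'$ and
$M_{R'}=M\lten_RR'$. We will use two standard facts.
\begin{itemize}
\item[(B)] One has
$\RHom_A(M,N)\lten_RR'\cong\RHom_{A_{R'}}(M_{R'},N_{R'})$ if $M$ is
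perfect. This also holds if $R$ is noetherian, $M,N\in\Db(A)$ and $R'$ has
finite flat dimension over $R$.
\item[(N)] Let $R$ be regular local with residue field $k$, and let $W$ be
a complex with finitely generated cohomology modules. If $H^i(W_k)=0$,
then $H^i(W)=0$. This follows from Nakayama's lemma, since $k$ is resolved
by a Koszul complex.
\end{itemize}

A perfect complex $X$ is \emph{presilting} if $\Hom(X,X[i])=0$ for all
$i>0$. By (B) this property is preserved by base change. The next lemma is
the usual construction of a Bousfield localisation, with attention paid to
finiteness.

\begin{lemma}\label{l:triangle}
Let $A$ be a finite projective $R$-algebra and $X\in\D(A)$ presilting.
There is a triangle, unique up to isomorphism,
\[
\Gamma_X\to A\to L_X\to\Gamma_X[1],\qquad \Gamma_X\in\Tria(X),\quad L_X\in X^\perp .
\]
Both $\Gamma_X$ and $L_X$ are represented by right bounded complexes of
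finitely generated projective $A$-modules. The triangle commutes with
every base change $R\to R'$.
\end{lemma}

\begin{proof}
Put $L_0=A$ and choose $s$ such that $\RHom_A(X,A)$ has cohomology in
degrees $\le s$. Suppose that $L_n$ is perfect and that $\RHom_A(X,L_n)$
has cohomology in degrees $\le s-n$. This is a perfect complex over $R$,
so its cohomology in degree $s-n$ is finitely generated. A set of $a$
generators gives a map $X[n-s]^{a}\to L_n$. Let $L_{n+1}$ be its mapping
cone. As $X$ is presilting, $\RHom_A(X,L_{n+1})$ has cohomology in degrees
$\le s-n-1$.

The degrees of the new terms tend to $-\infty$. So $L_X=\bigcup_nL_n$ is a
right bounded complex of finitely generated projectives. It lies in
$X^\perp$ because $X$ is compact, and $\Gamma_X=(L_X/A)[-1]$ lies in
$\Tria(X)$. Uniqueness follows from $\Hom(\Tria(X),X^\perp)=0$. Finally,
$(\Gamma_X)_{R'}\in\Tria(X_{R'})$, and $X_{R'}\perp(L_X)_{R'}$ by (B).
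\end{proof}

The following lemma adapts \cite[Lemma 2.1]{LY}.

\begin{lemma}\label{l:recollement}
Let $A$ be a finite projective $R$-algebra with a recollement {\rm(R)},
where $B$ and $C$ are dg rings such that $H^i(B)=0$ for $i\ll0$ and
$H^i(C)=0$ for $i>0$. Then $X=j_!(C)$ is presilting, $\Img j_!=\Tria(X)$,
and $L_X$ is bounded.
\end{lemma}

\begin{proof}
The functors $j^*$ and $i_*$ have right adjoints and thus preserve direct
sums. Hence $j_!$ and $i^*$ preserve compact objects. So $X$ is perfect,
with $\Hom(X,X[i])\cong H^i(C)$ and $\Img j_!=\Tria(X)$. It follows that
$L_X\cong i_*i^*(A)$, and
\[
H^i(L_X)\cong\Hom_{\D(B)}(i^*(A),i^*(A)[i]).
\]
Since $i^*(A)$ lies in the thick subcategory generated by $B$, this
vanishes for $i\ll0$. By Lemma~\ref{l:triangle}, $L_X$ is also right
bounded.
\end{proof}

\section{The bounded case}

For a noetherian ring $A$ consider the condition
\begin{itemize}
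\item[$(*)$] for all $M,N\in\Db(A)$, if $M\perp N$ then $N\perp M$.
\end{itemize}
A finite projective $R$-algebra $A$ is \emph{symmetric} if
$A\cong\Hom_R(A,R)$ as bimodules. In this case
\begin{equation}\label{e:duality}
\RHom_A(N,P)\cong\RHom_R(\RHom_A(P,N),R)
\end{equation}
for perfect $P$ and all $N$. For a field this is \cite[Corollary
3.2]{R02}. In general it follows in the same way from the natural
isomorphism $\Hom_A(N,P)\cong\Hom_R(\Hom_A(P,N),R)$ for modules with $P$
finitely generated projective, by taking a $K$-projective resolution
of~$N$.

Our first lemma is an argument familiar from the theory of support
varieties, compare \cite{AB,Ber}.

\begin{lemma}\label{l:koszul}
Let $A$ be a symmetric algebra over a commutative noetherian ring. Suppose
that for each $M\in\Db(A)$ there are triangles
\[
M_{j-1}\to M_{j-1}[d_j]\to M_j\to M_{j-1}[1]\qquad(1\le j\le r)
\]
with $d_j>0$, $M_0=M$ and $M_r$ perfect. Then $A$ satisfies $(*)$.
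\end{lemma}

\begin{proof}
If $M\perp N$, then $M_r\perp N$, so $N\perp M_r$ by \eqref{e:duality}. If
$N\perp M_j$, then $\Hom(N,M_{j-1}[i])\cong\Hom(N,M_{j-1}[i+d_j])$ for all
$i$. These groups vanish for $i\ll0$, and so $N\perp M_{j-1}$. Descending
induction gives $N\perp M$.
\end{proof}

Next we show that $(*)$ passes from fibres to algebras over regular rings,
and from there to quotients. Regular rings are assumed to be commutative
and noetherian.

\begin{lemma}\label{l:regular}
Let $Q$ be a regular ring and $\Lambda$ a finite projective $Q$-algebra.
If $\Lambda_k$ satisfies $(*)$ for the residue field $k$ of every prime of
$Q$, then so does $\Lambda$.
\end{lemma}

\begin{proof}
Let $M\perp N$ in $\Db(\Lambda)$, and let $k$ be the residue field of a
prime $\q$. It has finite flat dimension over $Q$. So $M_k$ and $N_k$ lie
in $\Db(\Lambda_k)$, and $M_k\perp N_k$ by (B). Hence $N_k\perp M_k$. By
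(B) and (N), $\RHom_\Lambda(N,M)_\q=0$. This holds for all $\q$.
\end{proof}

\begin{lemma}\label{l:quotient}
Let $S\to R$ be a surjection of commutative noetherian rings, $\Lambda$ a
finite projective $S$-algebra and $A=\Lambda_R$. For $M,N\in\Db(A)$ we
have $M\perp N$ over $A$ if and only if $M\perp N$ over $\Lambda$. In
particular, if $\Lambda$ satisfies $(*)$, then so does $A$.
\end{lemma}

\begin{proof}
Fix $N$. For any right bounded $M\in\D(A)$ put
\[
t_A(M)=\inf\{i\mid\Ext^i_A(M,N)\ne0\}\in\Z\cup\{\infty\},
\]
and define $t_\Lambda(M)$ likewise. We show that $t_A(M)=t_\Lambda(M)$.

Complete the counit to a triangle $M'\to M\lten_\Lambda A\to M\to M'[1]$
in $\D(A)$. It yields exact sequences
\begin{equation}\label{e:les}
\Ext_A^{i-1}(M',N)\to\Ext^i_A(M,N)\to\Ext^i_\Lambda(M,N)\to\Ext^i_A(M',N).
\end{equation}
In $\D(\Lambda)$ we have $M\lten_\Lambda A\cong M\lten_SR$, since
$\Lambda$ is flat over $S$, and the counit is a retraction of the unit
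$M\to M\lten_SR$. Hence $M'$ is isomorphic in $\D(\Lambda)$ to the cone of
the unit, which is $M\lten_SI[1]$ for $I=\ker(S\to R)$. Therefore the top
cohomological degree of $M'$ is smaller than that of $M$, and
\[
\RHom_\Lambda(M',N)\cong\RHom_S(I,\RHom_\Lambda(M,N))[-1].
\]
The latter shows that $t_\Lambda(M')\ge t_\Lambda(M)+1$.

By \eqref{e:les}, $t_A(M)\ge\min\{t_\Lambda(M),\,t_A(M')+1\}$. Apply this
successively to $M,M',M'',\dots$. Their top degrees tend to $-\infty$ and
$N$ is bounded, so their values of $t_A$ tend to $\infty$. We obtain
$t_A(M)\ge t_\Lambda(M)$. The same inequality for $M'$ gives
$t_A(M')\ge t_\Lambda(M)+1$. So if $i=t_\Lambda(M)$ is finite, the middle
map in \eqref{e:les} is surjective, and $t_A(M)=i$.
\end{proof}

We can now describe our class of algebras. An algebra $A$ over a
commutative ring $R$ satisfies the condition (H) if
\begin{itemize}
\item[(H)] there are a regular ring $Q$, a commutative finite projective
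$Q$-algebra $S$ whose local rings are complete intersections, a finite
projective $S$-algebra $\Lambda$ and a homomorphism $S\to R$, such that
$A\cong\Lambda\otimes_SR$ and $\Lambda\otimes_Qk$ satisfies $(*)$ for
every homomorphism from $Q$ to a field $k$.
\end{itemize}
This condition is stable under arbitrary base change $R\to R'$. For the
group algebra of a finite group we will take $Q=S=\Z$ and $\Lambda=\Z G$.

\begin{thm}\label{t:bounded}
Let $R$ be noetherian and let $A$ be an $R$-algebra satisfying {\rm(H)}.
Then $A$ satisfies $(*)$, and every semi-orthogonal decomposition of
$\Db(A)$ is split.
\end{thm}

\begin{proof}
By (B), orthogonality in $\Db(A)$ can be tested after the flat base
changes $R\to\widehat{R_\p}$. So to prove $(*)$ we may assume that $R$ is
complete local. Let $\q\subset Q$ be the preimage of its maximal ideal. By
\cite[Theorem 1.1]{AFH}, the local homomorphism $Q_\q\to R$ factors as
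$Q_\q\to Q'\to R$, where $Q'$ is a complete noetherian local ring, the
first map is flat with regular closed fibre, and the second is surjective.
Then $Q'$ is regular. (For $Q=\Z$ this is Cohen's structure theorem.)

By Lemma~\ref{l:regular}, $\Lambda'=\Lambda\otimes_QQ'$ satisfies $(*)$.
It is finite projective over the noetherian ring $S'=S\otimes_QQ'$. The
map $S'\to R$ is surjective, and $\Lambda'\otimes_{S'}R\cong A$. So $A$
satisfies $(*)$ by Lemma~\ref{l:quotient}.

Now let $R$ be any noetherian ring and $(\U,\V)$ a semi-orthogonal
decomposition of $\Db(A)$. By $(*)$ we have $\Hom(\V,\U)=0$.
Lemma~\ref{l:idempotent}, applied to the triangle of $A$, gives a central
idempotent $e$ with $eA\in\U$ and $(1-e)A\in\V$. Orthogonality to these
two modules shows that $\V\subseteq\Db((1-e)A)$ and $\U\subseteq\Db(eA)$.
Both inclusions are equalities, because $\U$ and $\V$ are each other's
orthogonals.
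\end{proof}

It remains to check (H) for group algebras. The next lemma is needed only
for infinite groups and for twisted group algebras, being trivial for
$n=0$.

\begin{lemma}\label{l:normalisation}
Let $G$ be orientable virtually abelian, with normal subgroup
$\Pi\cong\Z^n$ as in the definition. Then $\Z G$ is finite projective over
a central polynomial subring $Q=\Z[f_1,\dots,f_n]$. For every field $k$,
the algebra $kG$ is symmetric over $k[f_1,\dots,f_n]$.
\end{lemma}

\begin{proof}
Put $F=G/\Pi$. We first find $F$-invariant elements $f_1,\dots,f_n$ of
$\Z\Pi$ such that $\Z\Pi$ is finite over $Q=\Z[f_1,\dots,f_n]$. If $n=1$
and $x$ generates $\Pi$, take $f_1=x+x^{-1}$. For $n\ge2$ we use Noether
normalisation over $\Z$: if all fibres of a closed subscheme
$Y\subseteq\mathbb P^r_\Z$ have dimension $n-1$, then some $n$ homogeneous
polynomials of equal degree define a finite morphism
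$Y\to\mathbb P^{n-1}_\Z$ (\cite[Corollary 1.3]{BE}; see also \cite[Theorem
8.1]{GLL}).

Choose a finite $F$-stable set $\Sigma\subset\Pi$ which contains $1$ and
generates $\Pi$ as a monoid. Let
$T=\Z[\sigma t\mid\sigma\in\Sigma]\subset\Z\Pi[t]$, graded by the degree
in $t$. For each field $k$, the monoid algebra $T\otimes k$ is a domain of
dimension $n+1$. So the fibres of $\Proj(T/tT)$ have dimension $n-1$.
Choose $d$ such that the $d$-th Veronese subring $T'$ of $T^F$ is
generated in degree one. Since $T$ is finite over $T'$, the fibres of
$Y=\Proj(T'/t^dT')$ also have dimension $n-1$. We obtain homogeneous
$g_1,\dots,g_n\in T^F$ of positive degree such that $t,g_1,\dots,g_n$ have
no common zero on $\Proj T$. Thus $T$ is finite over
$\Z[t,g_1,\dots,g_n]$. Setting $t=1$ maps $T$ onto $\Z\Pi$, and we take
$f_i$ to be the image of $g_i$.

For dimension reasons $Q$ is a polynomial ring. A finite extension of
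regular domains is flat. So $\Z\Pi$, and hence $\Z G$, is finite
projective over $Q$.

Write $Q_k=k[f_1,\dots,f_n]$. Duality for the finite flat extension of
smooth $k$-algebras $Q_k\subseteq k\Pi$ \cite[Chapter III]{Har} gives a
canonical, hence $F$-equivariant, isomorphism of $k\Pi$-modules
\[
\Hom_{Q_k}(k\Pi,Q_k)\cong\Omega^n_{k\Pi/k}\otimes_{Q_k}(\Omega^n_{Q_k/k})^{-1}.
\]
For a basis $x_1,\dots,x_n$ of $\Pi$, the module $\Omega^n_{k\Pi/k}$ is
free on $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$. The group $F$
acts on this form by the determinant, so trivially. Thus the left hand
side is free on an $F$-invariant map $\lambda$. Extend $\lambda$ to $kG$
by zero on the other cosets of $\Pi$. For $a,b\in k\Pi$ and $g\in G$,
invariance gives $\lambda(ag\cdot bg^{-1})=\lambda(bg^{-1}\cdot ag)$.
Moreover $\lambda$ pairs $k\Pi g$ perfectly with $k\Pi g^{-1}$. So it is a
symmetrising form.
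\end{proof}

\begin{prop}\label{p:examples}
Let $R$ be a commutative ring. The following algebras satisfy {\rm(H)}.
\begin{enumerate}
\item The group algebra $RG$ of an orientable virtually abelian group,
viewed as an algebra over $R[f_1,\dots,f_n]$. In particular, the
$R$-algebra $RG$ for $G$ finite.
\item The twisted group algebra $R^\alpha G$, for $G$ finite and any
$2$-cocycle $\alpha\colon G\times G\to R^\times$.
\item The algebra $\Lambda\otimes_QR$, where $Q$ is regular, $R$ is a
$Q$-algebra, and $\Lambda$ is the group algebra of a finite locally free
group scheme over $Q$ whose fibres have symmetric group algebras.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be a finite group or a finite group scheme over a field $k$. By
the theorems of Evens--Venkov (see \cite[Section 4.2]{Ben}) and
Friedlander--Suslin \cite{FS}, there are classes
$\zeta_1,\dots,\zeta_r\in H^*(F,k)$ of positive even degrees $d_j$ such
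that $H^*(F,V)$ is finitely generated over $k[\zeta_1,\dots,\zeta_r]$ for
each finite-dimensional module $V$. Let $K_j$ be the cone of
$\zeta_j\colon k\to k[d_j]$, and $K=K_1\otimes_k\dots\otimes_kK_r$. For
simple $V$, the module $\Ext^*_{kF}(K,V)$ is finitely generated and killed
by all $\zeta_j^2$, so it is finite-dimensional. Hence $K$ is perfect.

For $M\in\Db(kF)$, the complexes $M_j=M\otimes K_1\otimes\dots\otimes K_j$
are as required in Lemma~\ref{l:koszul}. So $kF$ satisfies $(*)$ if it is
symmetric. This proves (3), with $S=Q$.

Now let $G$ be orientable virtually abelian, $F=G/\Pi$ and $M\in\Db(kG)$.
Define $M_j$ by the same formula, inflating $K_j$ to $G$. The complex
$M\otimes_kkF$ is induced from $k\Pi$, which has finite global dimension.
So it is perfect over $kG$, and therefore so is $M_r=M\otimes_kK$. By
Lemmas~\ref{l:normalisation} and~\ref{l:koszul}, $kG$ satisfies $(*)$.

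For (1), take $\Lambda=\Z G$ and $S=Q$ as in Lemma~\ref{l:normalisation}.
Then $RG\cong\Lambda\otimes_QR[f_1,\dots,f_n]$. A map $Q\to k$ to a field
induces a surjection $Q_k\to k$, and
$\Lambda\otimes_Qk\cong kG\otimes_{Q_k}k$ satisfies $(*)$ by
Lemma~\ref{l:quotient}.

For (2), let $U$ be the abelian group generated by symbols $c(g,h)$, for
$g,h\in G$, subject to the cocycle identities. Let $\widetilde G$ be the
central extension of $G$ by $U$ given by $c$. Write $U=\Pi\times U_0$ with
$\Pi$ free of finite rank and $U_0$ finite. Put
\[
Q=\Z\Pi,\qquad S=\Z U,\qquad \Lambda=\Z\widetilde G .
\]
The ring $Q$ is regular, and
$S\cong Q[y_1,\dots,y_s]/(y_1^{m_1}-1,\dots,y_s^{m_s}-1)$ is free over $Q$
and locally a complete intersection. The cocycle $\alpha$ defines $S\to R$
with $\Lambda\otimes_SR\cong R^\alpha G$. As $\Pi$ is central of finite
index, $\widetilde G$ is orientable virtually abelian. So
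$\Lambda\otimes_Qk\cong k\widetilde G\otimes_{k\Pi}k$ satisfies $(*)$ by
Lemma~\ref{l:quotient}.
\end{proof}

Theorem~\ref{t:bounded} and Proposition~\ref{p:examples} prove part (b) of
the Main Theorem.

\section{The unbounded case}

From now on the coefficient ring need not be noetherian. We will show that
a presilting complex $X$ with bounded $L_X$ generates a direct factor.
Two lemmas prepare the reduction to Theorem~\ref{t:bounded}. The first is
a variant of Rickard's lifting theorem \cite{R91}.

\begin{lemma}\label{l:lift}
Let $(P,\m,k)$ be a complete commutative noetherian local ring,
$J\subseteq\m$ an ideal and $\Lambda$ a finite projective $P$-algebra. Let
$X$ be a perfect complex over $\Lambda_{P/J}$ such that $X_k$ is
presilting. Then $X\cong Y_{P/J}$ for a presilting complex $Y$ over
$\Lambda$.
\end{lemma}

\begin{proof}
Represent $X$ by a bounded complex of finitely generated projectives. As
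idempotents lift, its terms lift to a graded projective $\Lambda$-module
$Y$. We lift the differential along the rings $P_n=P/(J\cap\m^n)$, where
$P_1=P/J$ and $P=\varprojlim P_n$. The kernel $I$ of $P_{n+1}\to P_n$ is
killed by $\m$, and in particular $I^2=0$.

Given a differential over $P_n$, lift it to a map $d$ of degree one over
$P_{n+1}$. Then $d^2$ is a cocycle of degree two in
$\Hom^\bullet(X_k,X_k)\otimes_kI$. Since $\Hom(X_k,X_k[2])=0$, we have
$d^2=dh+hd$ for an element $h$ of degree one in this complex. So $d-h$ is
a differential over $P_{n+1}$ lifting the given one. In the limit, $Y$
becomes a complex lifting $X$. The perfect $P$-complex
$\RHom_\Lambda(Y,Y)$ has no cohomology in positive degrees, because its
reduction to $k$ has none.
\end{proof}

\begin{lemma}\label{l:descent}
Let $(P,\m,k)$ be a complete local complete intersection and $N$ a
$P$-module with $\m N\ne N$. Let $W$ be a complex of $P$-modules with
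finitely generated cohomology modules. If $W\lten_PN$ is bounded, then so
is $W$.
\end{lemma}

\begin{proof}
Write $P=Q'/(u_1,\dots,u_c)$ for a regular local ring $Q'$ and a regular
sequence $u_1,\dots,u_c$. The Koszul complex shows that
$\Tor_i^{Q'}(P,N)\cong N^{\binom ci}$. So $P\lten_{Q'}N$ lies in the
triangulated subcategory of $\D(P)$ generated by $N$. Hence
\[
W\lten_{Q'}N\cong W\lten_P(P\lten_{Q'}N)
\]
is bounded. As $k$ is perfect over $Q'$, the complex
\[
(W\lten_{Q'}N)\lten_{Q'}k\cong(W\lten_{Q'}k)\otimes_k(N\lten_{Q'}k)
\]
is bounded too. The second factor is nonzero, its zeroth cohomology being
$N/\m N$. Thus $W\lten_{Q'}k$ is bounded, and (N) applies.
\end{proof}

\begin{prop}\label{p:fibre}
Let $A$ be an $R$-algebra satisfying {\rm(H)}, and $X\in\D(A)$ a
presilting complex with $L_X$ bounded. Let $k$ be the residue field of a
prime of $R$. Then $(\Gamma_X)_k\cong eA_k$ and $(L_X)_k\cong(1-e)A_k$ for
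a central idempotent $e$ of $A_k$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:triangle} we may localise and assume that $R$ is local
with residue field $k$. Write $A=\Lambda\otimes_SR$ as in (H). The complex
$X$ is given by finitely many matrices over $A$, so it is defined over a
finitely generated $S$-subalgebra of $R$. Let $R_1$ be the localisation of
this subalgebra at the contraction of the maximal ideal of $R$, and let
$k_1\subseteq k$ be its residue field. Then $X\cong(X_1)_R$ for a perfect
complex $X_1$ over $\Lambda_{R_1}$. Since $X_k$ is presilting, so is
$(X_1)_{k_1}$.

The completion $\widehat R_1$ is a quotient of the completion $P$ of a
polynomial ring $S[x_1,\dots,x_m]$ at a prime ideal. By the assumption on
$S$, the ring $P$ is a complete intersection. By Lemma~\ref{l:lift} there
is a presilting complex $Y$ over $\Lambda_P$ with
$Y_{\widehat R_1}\cong(X_1)_{\widehat R_1}$.

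Put $R'=R\otimes_{R_1}\widehat R_1$. This is a flat $R$-algebra. It is
also a $P$-algebra, and $R'\otimes_Pk_1=R\otimes_{R_1}k_1\ne0$. We have
$Y_{R'}\cong X_{R'}$, so Lemma~\ref{l:triangle} gives
\[
L_Y\lten_PR'\cong L_X\otimes_RR'.
\]
The right hand side is bounded. The cohomology modules of $L_Y$ are
finitely generated over $P$ by Lemma~\ref{l:triangle}. So $L_Y$ is bounded
by Lemma~\ref{l:descent}, and both $L_Y$ and $\Gamma_Y$ lie in
$\Db(\Lambda_P)$.

The $P$-algebra $\Lambda_P$ satisfies (H), and $P$ is noetherian. By
Theorem~\ref{t:bounded}, the relation $\Gamma_Y\perp L_Y$ implies
$L_Y\perp\Gamma_Y$. By Lemma~\ref{l:idempotent}, $\Gamma_Y$ and $L_Y$ are
the two direct factors of $\Lambda_P$ given by a central idempotent. Base
change along $P\to k_1\to k$ takes $Y$ to $X_k$, and the claim follows
from Lemma~\ref{l:triangle}.
\end{proof}

\begin{thm}\label{t:unbounded}
Let $R$ be any commutative ring and $A$ an $R$-algebra satisfying
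{\rm(H)}.
\begin{enumerate}
\item If $X\in\D(A)$ is presilting and $L_X$ is bounded, then
$\Tria(X)=\D(eA)$ for a central idempotent $e$.
\item Every recollement {\rm(R)} of $\D(A)$ is split. This remains true if
$B$ and $C$ are dg rings with $H^i(B)=0$ for $i\ll0$ and $H^i(C)=0$ for
$i>0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Represent $\Gamma=\Gamma_X$ and $L=L_X$ by right bounded complexes of
finitely generated projective $A$-modules. Let $\p$ be a prime of $R$ with
residue field $k$. Over $R_\p$, the complex $\Gamma_\p$ is homotopy
equivalent to a minimal complex of finitely generated free modules, whose
ranks are the dimensions of the spaces $H^i(\Gamma_k)$. By
Proposition~\ref{p:fibre}, this minimal complex is concentrated in degree
zero. Hence $\Gamma$ is quasi-isomorphic to the $A$-module
$\Gamma_0=H^0(\Gamma)$. Over $R$ this module is finitely presented and
free at each prime, so it is finitely generated projective.

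It follows that $E=\Hom^\bullet_A(L,\Gamma_0)$, which computes
$\RHom_A(L,\Gamma)$, is a left bounded complex of finitely generated
projective $R$-modules. Moreover $E\otimes_Rk$ computes
$\RHom_{A_k}(L_k,\Gamma_k)$, and so is acyclic by
Proposition~\ref{p:fibre}. Over a local ring, a map of finitely generated
free modules is split injective if it is injective modulo the maximal
ideal. Splitting off the terms of $E_\p$ one by one from the left, we see
that $E_\p$ is acyclic. Thus $L\perp\Gamma$.

Lemma~\ref{l:idempotent} now gives a central idempotent $e$ with
$eA\in\Tria(X)$ and $X\perp(1-e)A$. The second relation says that the
perfect complex $X(1-e)$ over $(1-e)A$ has zero dual. So $X(1-e)=0$, and
$\Tria(X)=\D(eA)$.

(2) By Lemma~\ref{l:recollement} and (1), $\Img j_!=\D(eA)$. Its right
orthogonal $\Img i_*$ is $\D((1-e)A)$.
\end{proof}

Part (2) is inherited by each direct factor $cA$, with $c$ a central
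idempotent. Indeed, a presilting complex $X$ over $cA$ is presilting over
$A$, and passing from $cA$ to $A$ only adds the summand $(1-c)A$ to $L_X$.
In particular all blocks of $A$ are derived simple. Together with
Proposition~\ref{p:examples}, this proves part (a) of the Main Theorem.

\begin{rem}
Suppose that $S=Q$. Then Theorem~\ref{t:unbounded} remains true if $(*)$
is replaced in (H) by the hypothesis of \cite[Theorem 4.2]{LY}: the
algebras $\Lambda\otimes_Qk$ are symmetric, and each of their finitely
generated non-projective modules has self-extensions in infinitely many
degrees. Indeed, $(*)$ was used only in the last paragraph of the proof of
Proposition~\ref{p:fibre}. There $P$ is now regular, so $L'=(L_Y)_{k_1}$
is bounded, and so is $\RHom(L',L')\cong L'$. By the proof of
\cite[Proposition 4.1]{LY}, $L'$ is perfect. Then \eqref{e:duality} and
Lemma~\ref{l:idempotent} give the required idempotent over $k_1$.
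\end{rem}

\begin{cor}
Let $A$ satisfy {\rm(H)} and let $f\in A$ be an idempotent. If
$\Tor_i^{fAf}(Af,fA)=0$ for $i\gg0$, then $AfA$ is generated by a central
idempotent. In particular, a block of $A$ has no nontrivial stratifying
ideal.
\end{cor}

\begin{proof}
For $X=fA$ we have $\Gamma_X=Af\lten_{fAf}fA$ and $H^0(L_X)=A/AfA$. By
assumption $L_X$ is bounded. So $L_X\cong(1-e)A$ with $e$ central, and
comparing annihilators gives $AfA=eA$.
\end{proof}

As in \cite{LY}, a \emph{stratification} of $\D(A)$ is a full rooted
binary tree of derived categories of rings, with root $\D(A)$. Each inner
node is a nontrivial recollement of its two children, and the leaves, or
\emph{simple factors}, are derived categories of derived simple rings.

\begin{proof}[Proof of the Corollary in the Introduction]
By Theorem~\ref{t:unbounded}, each node of a stratification is equivalent
to $\D(cA)$ for a central idempotent $c$. Its children correspond to a
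decomposition of $c$ into two nonzero orthogonal central idempotents.
Conversely, each such decomposition gives a nontrivial recollement. So a
finite stratification exists if and only if $A$ has finitely many central
idempotents. In that case all stratifications are finite, and their leaves
correspond to the blocks.

The idempotents of $R$ are central in $A$. Suppose that there are only
finitely many. Then $R$ is a finite product of connected rings, and we may
assume that it is connected. Now $A$ is finite projective over a connected
ring, namely $R$ or $R[f_1,\dots,f_n]$. Its rank bounds the size of any
set of nonzero orthogonal central idempotents.
\end{proof}

The following examples show that the hypotheses cannot be dropped. Recall
from \cite{CPS} that an ideal $AfA$ which is projective as a right module
is stratifying, and gives a recollement of $\D(A)$ by $\D(A/AfA)$ and
$\D(fAf)$.

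\begin{exs}
(1) \emph{The coefficients must be commutative.} Let
$\Delta=\mathbb F_4[[x;\sigma]]$ be the power series ring twisted by the
Frobenius automorphism. It is local, hence derived simple by
\cite[Proposition 4.11]{AKL}. The group ring of the cyclic group of order
three over $\Delta$ is $\Delta\times A$, where
\[
A=\Delta\otimes_{\mathbb F_2}\mathbb F_4\cong
\begin{pmatrix}O&O\\ tO&O\end{pmatrix},\qquad O=\mathbb F_4[[t]],\quad t=x^2.
\]
The ring $A$ is indecomposable. For the matrix unit $f=e_{11}$ we have
$AfA\cong(fA)^2$ and $A/AfA\cong\mathbb F_4$. So the block $A$ is not
derived simple.

(2) \emph{Orientability is needed.} Let
$G=\langle s,s'\mid s^2=s'^2=1\rangle$ be the infinite dihedral group. The
algebra $A=\mathbb QG$ is hereditary, being a coproduct of semisimple
algebras. It is indecomposable, since its centre lies in the domain
$\mathbb Q\langle(ss')^{\pm1}\rangle$. For $f=(1+s)/2$, the ideal $AfA$ is
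projective and $A/AfA\cong\mathbb Q\times\mathbb Q$. So $A$ is not derived
simple.

(3) \emph{Both conditions in Theorem~\ref{t:unbounded}(1) are needed.} For
$A=\Z$, the perfect complex $X=\Z/p$ is not presilting. The localisation
of $A$ away from $X$ is the bounded complex $\Z[1/p]$, and $\Tria(X)$ is
not a direct factor. On the other hand, take a block of a finite group
over a field with at least two simple modules. An indecomposable
projective module over it is presilting and does not generate a direct
factor.
\end{exs}

We have not been able to treat all finite locally free group schemes.
Proposition~\ref{p:examples}(3) leaves open those whose fibres are not
unimodular, even over a field, and those which are not obtained by base
change from a regular ring.

\end{document}
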